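\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,times,bm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Non-triviality of embedded spheres]{An elementary proof of the
non-triviality of Yoshinaga's embedded spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshinaga attached a sphere in the complexified complement of a real
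hyperplane arrangement to each locally consistent system of half-spaces.
He showed, by means of twisted intersection numbers, that this sphere is
null-homotopic exactly when the half-spaces have a common point.
We give a short proof which uses only the existence of a continuous
argument for a nowhere vanishing function on a disk and Brouwer's
no-retraction theorem. The proof finds a common point of the half-spaces
directly from any disk that fills the sphere.
\end{abstract}

\subjclass[2020]{Primary 52C35, Secondary 14N20, 55M20}
\keywords{Hyperplane arrangements, homotopy groups, $K(\pi,1)$ space,
no-retraction theorem}


\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The $K(\pi,1)$ problem asks for which hyperplane arrangements in
$\C^\ell$ the complement $M$ satisfies $\pi_k(M)=0$ for all $k\geq 2$.
Braid arrangements have this property \cite{fad-neu}, and so do all
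complexified simplicial arrangements \cite{del}. On the other hand,
Hattori \cite{hattori} showed that it fails for generic central
arrangements of $n>\ell\geq 3$ hyperplanes. We refer to \cite{fal-ran}
for a survey.

To disprove the $K(\pi,1)$ property by exhibiting a sphere in $M$, one
needs a way to see that the sphere does not contract. Ordinary homology
does not help, since the Hurewicz map of $M$ is zero in degrees
$k\geq 2$ by a theorem of Randell \cite{ran}.

For a real arrangement, Yoshinaga \cite{yos} built a sphere in $M$ from
any locally consistent choice of one side of each hyperplane. He proved
that the sphere contracts precisely when the chosen sides have a common
point (Theorem \ref{thm:main} below). The resulting obstruction to the
$K(\pi,1)$ property has since been studied in \cite{ddp, muc} and applied
in \cite{chqy, liu-yam, sai-yam}.

The only proof of this theorem that we know of in the literature is the
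original one. It selects a special chamber, called a sink, and moves the
sphere so that it meets the orbit of this chamber under the unit complex
scalars transversally in two points. The orbit is then made into a
Borel--Moore cycle for a suitable rank one local system, and a twisted
intersection number is computed from two local signs and a monodromy.

In this paper we derive the theorem from Brouwer's no-retraction theorem.
We keep one idea of Yoshinaga's proof, namely rotation by unit complex
scalars. Sinks, transversality, local systems and intersection theory are
not needed. The paper is arranged in the following way.

In \S\ref{sec:sys} and \S\ref{sec:sphere}, we recall from \cite{yos} the
definitions, the construction of the sphere and the statement of the
theorem, and we check the easy implication.

In \S\ref{sec:proof}, we prove the other implication. Given a disk that
fills the sphere, we rotate each of its points by an explicit angle and
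take the real part. The resulting map has a zero by Brouwer's theorem.
The angle is chosen so that every zero yields a point lying in all the
half-spaces.

In \S\ref{sec:cor}, we deduce Yoshinaga's obstruction for completeness.

\section{Systems of half-spaces}
\label{sec:sys}

\subsection{Signs and consistency}

Throughout, $\A=\{H_1,\dots,H_n\}$ is a set of linear hyperplanes in
$V=\R^\ell$, $\ell\geq 1$, with $H_1\cap\dots\cap H_n=\{0\}$; that is,
$\A$ is central and essential. Write $H_j=\ker\alpha_j$ with
$\alpha_j\in V^*$. For a sign vector
$\bm{\eps}=(\eps_1,\dots,\eps_n)\in\{\pm1\}^n$, put
\[
\beta_j=\eps_j\alpha_j,\qquad
H_j^{\eps_j}=\{x\in V\mid \beta_j(x)>0\},\qquad
C(\bm{\eps})=\bigcap_{j=1}^n H_j^{\eps_j}.
\]
The tuple $h(\bm{\eps})=(H_1^{\eps_1},\dots,H_n^{\eps_n})$ is called a
\emph{system of half-spaces}.

\begin{definition}
The system $h(\bm{\eps})$ is \emph{globally consistent} if
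$C(\bm{\eps})\neq\emptyset$.
\end{definition}

\subsection{Local consistency}

Let $L(\A)$ be the set of all intersections of members of $\A$, including
the empty intersection $V$.

\begin{definition}
The system $h(\bm{\eps})$ is \emph{consistent at} $X\in L(\A)$ if the
half-spaces $H_j^{\eps_j}$ with $H_j\supset X$ have a common point. It is
\emph{locally consistent} if this holds for all $X\in L(\A)$ other than
$\{0\}$.
\end{definition}

\begin{example}
\label{ex:generic}
Let $\ell\geq2$ and $n=\ell+1$. Take $\beta_j=x_j$ for $j\leq\ell$ and
$\beta_{\ell+1}=-(x_1+\dots+x_\ell)$. Every proper subset of these forms
is linearly independent, so the system is locally consistent. The forms
add up to zero, so it is not globally consistent.
\end{example}

\section{Embedded spheres}
\label{sec:sphere}

\subsection{Complexified complements}

We extend each $\beta_j$ to a $\C$-linear form on $\C^\ell$. Thus
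$\beta_j(x+\ii\,v)=\beta_j(x)+\ii\,\beta_j(v)$ for $x,v\in V$, and
$\beta_j$ commutes with taking real parts. The complexified complement is
\[
M(\A)=\{z\in\C^\ell\mid \beta_j(z)\neq0\ \text{ for } j=1,\dots,n\}.
\]

\subsection{Vector fields and spheres}

Let $D\subset V$ be the closed unit ball and let $S$ be its boundary.

\begin{definition}
A continuous map $\theta\colon S\to V$ is a \emph{vector field compatible
with} $h(\bm{\eps})$ if, for every $j$,
\begin{equation}
\label{eq:compatible}
\beta_j(\theta(x))>0\quad\text{for all } x\in S\cap H_j.
\end{equation}
\end{definition}

Such a field exists when $h(\bm{\eps})$ is locally consistent. Indeed,
for each $p\in S$ there is then a vector $v_p$ with $\beta_j(v_p)>0$
whenever $p\in H_j$. Let $U_p$ be the neighborhood of $p$ in $S$ obtained
by deleting the hyperplanes that miss $p$. The constant field $v_p$
satisfies \eqref{eq:compatible} on $U_p$. Since the condition is
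preserved by convex combinations, a partition of unity glues these fields
to a compatible field on $S$.

Given a compatible field $\theta$, define
\begin{equation}
f\colon S\longrightarrow M(\A),\qquad f(x)=x+\ii\,\theta(x).
\end{equation}
This map lands in $M(\A)$ by \eqref{eq:compatible}, and it is an
embedding because $\re f(x)=x$. Its image is Yoshinaga's sphere
$S(\bm{\eps})$. We call $S(\bm{\eps})$ \emph{homotopically trivial} if
$f$ is homotopic to a constant map or, equivalently, if $f$ extends to a
continuous map $D\to M(\A)$.

\subsection{Main result}

\begin{theorem}[Yoshinaga {\cite[Theorem 3.3]{yos}}]
\label{thm:main}
Suppose that $h(\bm{\eps})$ is a locally consistent system of half-spaces
for a central essential arrangement $\A$ in $\R^\ell$, and that $\theta$
is any compatible vector field. The sphere $S(\bm{\eps})$ is
homotopically trivial in $M(\A)$ if and only if
$C(\bm{\eps})\neq\emptyset$, that is, $h(\bm{\eps})$ is globally
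consistent.
\end{theorem}

For the ``if'' part, take $v\in C(\bm{\eps})$ and put
$f_s(x)=(1-s)f(x)+s\ii\,v$ for $0\leq s\leq1$. Then
\[
\beta_j(f_s(x))=(1-s)\beta_j(x)
+\ii\,\bigl((1-s)\beta_j(\theta(x))+s\beta_j(v)\bigr).
\]
If the real part vanishes, then $s=1$ or $x\in H_j$, and in both cases
the imaginary part is positive. So $f_s$ is a homotopy in $M(\A)$ from
$f$ to a constant map. The ``only if'' part is proved in the next
section.

\section{Proofs}
\label{sec:proof}

\subsection{Two facts about the disk}

We use the following textbook results.
\begin{itemize}
\item[(A)] Every continuous map $D\to\C\setminus\{0\}$ can be written as
$re^{\ii\,\varphi}$ with continuous functions $r\colon D\to\R_{>0}$ and
$\varphi\colon D\to\R$.
\item[(B)] Every continuous map $g\colon D\to\R^\ell$ with $g(x)=x$ for
all $x\in S$ has a zero.
\end{itemize}
Fact (A) is the lifting criterion \cite[Proposition 1.33]{hatcher} for
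the covering $\R\to S^1$. Fact (B) is Brouwer's no-retraction theorem
\cite[Corollary 2.15]{hatcher}: if $g$ had no zero, then $g/|g|$ would
retract $D$ onto $S$.

\subsection{Non-triviality of the sphere}

The angle of rotation is supplied by the next lemma.

\begin{lemma}
\label{lem:angle}
Let $0<c<\pi$. There is a continuous function $\tau\colon\R^n\to\R$ with
the following properties.
\begin{itemize}
\item[(i)] $\tau$ vanishes on $[-c,c]^n$.
\item[(ii)] If $\sin(u_j-\tau(u))=0$ for all $j$, then $u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in\R^n$, put $a=(\max_j u_j)-c$ and $b=(\min_j u_j)+c$, and define
\[
\tau(u)=\min\{\max\{a,0\},\,b\}.
\]
On $[-c,c]^n$ we have $a\leq0\leq b$, which gives (i). Under the
hypothesis of (ii), none of the numbers $u_j-\tau(u)$ equals $\pm c$, so
$\tau(u)$ is neither $a$ nor $b$. By the definition of $\tau$, this
forces $a<0=\tau(u)<b$. Hence $|u_j|<c<\pi$ and $\sin u_j=0$ for all $j$,
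and so $u=0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:main}]
If $\ell=1$, then $n=1$ and $C(\bm{\eps})$ is a half-line. So let
$\ell\geq2$, and suppose that $f$ extends to a continuous map
$F\colon D\to M(\A)$. By (A), there are continuous functions $r_j>0$ and
$\varphi_j$ on $D$ such that
\begin{equation}
\label{eq:polar}
\beta_j(F(x))=\ii\,r_j(x)\,e^{\ii\,\varphi_j(x)}\qquad(j=1,\dots,n).
\end{equation}
For $x\in S$ this reads
\[
r_j(x)\,e^{\ii\,\varphi_j(x)}=\beta_j(\theta(x))-\ii\,\beta_j(x).
\]
By \eqref{eq:compatible}, the right-hand side is never a negative real
number. Thus the connected set $\varphi_j(S)$ contains no odd multiple of
$\pi$. After adding a constant integer multiple of $2\pi$ to $\varphi_j$,
we have $\varphi_j(S)\subset(-\pi,\pi)$. As $S$ is compact, the map
$\varphi=(\varphi_1,\dots,\varphi_n)$ sends $S$ into $[-c,c]^n$ for some
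$0<c<\pi$.

Take $\tau$ as in Lemma \ref{lem:angle} for this $c$, and define
\begin{equation}
g\colon D\longrightarrow\R^\ell,\qquad
g(x)=\re\bigl(e^{-\ii\,\tau(\varphi(x))}F(x)\bigr).
\end{equation}
By (i), we have $g(x)=\re f(x)=x$ on $S$. By (B), there is a point
$p\in D$ with $g(p)=0$. Applying $\beta_j$ and using \eqref{eq:polar}, we
get
\begin{equation}
\label{eq:zero}
0=\beta_j(g(p))=-r_j(p)\sin\bigl(\varphi_j(p)-\tau(\varphi(p))\bigr)
\qquad(j=1,\dots,n).
\end{equation}
By (ii), $\varphi(p)=0$. Now \eqref{eq:polar} shows that the imaginary
part $v$ of $F(p)$ satisfies $\beta_j(v)=r_j(p)>0$ for all $j$. Therefore
$v\in C(\bm{\eps})$.
\end{proof}

\begin{remark}
In the proof, $\re F(p)=g(p)=0$ because $\tau(0)=0$. So every disk in
$M(\A)$ that fills $S(\bm{\eps})$ passes through the purely imaginary
chamber $\ii\cdot C(\bm{\eps})$.
\end{remark}

\begin{remark}
When $C(\bm{\eps})=\emptyset$, the same formula exhibits the sphere as a
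retract of the covering space
\[
\widetilde M=\bigl\{(z,u)\in M(\A)\times\R^n\bigm|
\beta_j(z)=\ii\,|\beta_j(z)|\,e^{\ii\,u_j}\ \text{ for all } j\bigr\}
\]
of $M(\A)$. Indeed, by \eqref{eq:compatible}, principal values of the
argument give a lift $\widetilde f\colon S\to\widetilde M$ of $f$ whose
$u$-component lies in some cube $[-c,c]^n$ with $0<c<\pi$. The map
$G(z,u)=\re(e^{-\ii\,\tau(u)}z)$ satisfies
$G\circ\widetilde f=\mathrm{id}_S$. At a zero of $G$, the computation
\eqref{eq:zero} would give $u=0$ and
$\operatorname{Im}z\in C(\bm{\eps})$. So $G$ has no zero, and $G/|G|$ is
a left inverse of $\widetilde f$. Since a covering map is injective on
homotopy groups, $f_*\colon\pi_k(S)\to\pi_k(M(\A))$ is injective for
every $k\geq1$.

The proof in \cite{yos} has a different by-product: the sphere defines a
non-zero homology class with coefficients in a rank one local system.
That assertion is not part of Theorem \ref{thm:main}, and we do not
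reprove it.
\end{remark}

\begin{remark}
Describing a complement through the arguments of the linear forms is a
familiar device in the theory of coamoebas; see \cite[\S2.1]{she} for the
projectivized complement of Example \ref{ex:generic}. It is also known
that consistency can be tested on $\ell+1$ hyperplanes at a time, by
Helly's theorem \cite{ddp}. One could therefore approach Theorem
\ref{thm:main} by passing to a subarrangement as in Example
\ref{ex:generic} and identifying the sphere in the homotopy model of
\cite{hattori} or \cite{she}. The proof above needs neither the reduction
nor a model.
\end{remark}

\section{Non-$K(\pi,1)$ arrangements}
\label{sec:cor}

Following \cite{yos}, let $\Sigma_k$ be the set of systems of half-spaces
that are consistent at every $X\in L(\A)$ with $\codim X\leq k$. Then
$\Sigma_1\supset\Sigma_2\supset\dots\supset\Sigma_\ell$, and
$\Sigma_\ell$ consists of the globally consistent systems. The next
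result follows from Theorem \ref{thm:main} by the standard localization
argument attributed to Oka (cf.\ \cite[Lemma 1.1]{par}).

\begin{theorem}[Yoshinaga {\cite[Theorem 5.1]{yos}}]
If $2\leq k<\ell$ and $\Sigma_k\neq\Sigma_{k+1}$, then
$\pi_k(M(\A))\neq0$. In particular, $\Sigma_2=\dots=\Sigma_\ell$ whenever
$M(\A)$ is a $K(\pi,1)$ space.
\end{theorem}

\begin{proof}
Take $h(\bm{\eps})\in\Sigma_k\setminus\Sigma_{k+1}$, and take
$X\in L(\A)$ of codimension $k+1$ at which it is not consistent. The
hyperplanes containing $X$ cut out a central essential arrangement $\B$
in $X^\perp\cong\R^{k+1}$. Their defining forms factor through the
orthogonal projection $V\to X^\perp$. Hence the induced system of
half-spaces for $\B$ is locally but not globally consistent, and Theorem
\ref{thm:main} gives a map $f\colon S^k\to M(\B)$ that is not
null-homotopic.

Choose $q\in X$ lying only on those hyperplanes of $\A$ that contain $X$.
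By compactness, $q+\delta f$ maps $S^k$ into $M(\A)$ for small
$\delta>0$. The complexified projection, multiplied by $\delta^{-1}$,
maps $M(\A)$ to $M(\B)$ and carries $q+\delta f$ to $f$. Therefore
$q+\delta f$ is not null-homotopic in $M(\A)$.
\end{proof}

\begin{example}
For $\ell\geq3$, the system in Example \ref{ex:generic} lies in
$\Sigma_{\ell-1}\setminus\Sigma_\ell$. Thus $\pi_{\ell-1}(M(\A))\neq0$,
which is the case $n=\ell+1$ of the result of Hattori mentioned in
\S\ref{sec:intro}.
\end{example}

\begin{thebibliography}{99}

\bibitem{chqy}
D. Chen, J. Huang, Y. Qiu, F. Yu,
Non-asphericity of strata of genus-one differentials and stability spaces.
arXiv:2606.24135.

\bibitem{del}
P. Deligne,
Les immeubles des groupes de tresses g\'en\'eralis\'es.
\emph{Invent. Math.} \textbf{17} (1972), 273--302.

\bibitem{ddp}
G. Denham, G. Dorpalen-Barry, N. Proudfoot,
Cleanliness and the Varchenko--Gelfand algebra.
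arXiv:2512.10077.

\bibitem{fad-neu}
E. Fadell, L. Neuwirth,
Configuration spaces.
\emph{Math. Scand.} \textbf{10} (1962), 111--118.

\bibitem{fal-ran}
M. Falk, R. Randell,
On the homotopy theory of arrangements, II.
\emph{Arrangements---Tokyo 1998}, Adv. Stud. Pure Math. \textbf{27}
(2000), 93--125.

\bibitem{hatcher}
A. Hatcher,
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{hattori}
A. Hattori,
Topology of $\C^n$ minus a finite number of affine hyperplanes in general
position.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{22} (1975),
205--219.

\bibitem{liu-yam}
Y. Liu, S. Yamagata,
Asphericity and discrete asphericity of real hyperplane arrangements.
arXiv:2612.36548.

\bibitem{muc}
P. M\"ucksch,
On restrictions of $K(\pi,1)$-arrangements.
arXiv:2612.15027.

\bibitem{par}
L. Paris,
The Deligne complex of a real arrangement of hyperplanes.
\emph{Nagoya Math. J.} \textbf{131} (1993), 39--65.

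\bibitem{ran}
R. Randell,
Homotopy and group cohomology of arrangements.
\emph{Topology Appl.} \textbf{78} (1997), 201--213.

\bibitem{sai-yam}
T. Saito, S. Yamagata,
Non-vanishing of homotopy groups of Manin--Schechtman arrangements.
arXiv:2605.14536.

\bibitem{she}
N. Sheridan,
On the homological mirror symmetry conjecture for pairs of pants.
\emph{J. Differential Geom.} \textbf{89} (2011), 271--367.

\bibitem{yos}
M. Yoshinaga,
A construction of homotopically non-trivial embedded spheres for
hyperplane arrangements.
arXiv:2405.20010.

\end{thebibliography}

\end{document}
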